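\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Decoherence of Mobile Impurities in a Fermi Sea: Exact Recoil Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the decoherence rate of a heavy but mobile impurity in a
three-dimensional Fermi sea without expanding in the interaction strength.
We obtain the exact correction of first order in the mass ratio to the Ramsey
and spin-echo rates at any temperature $T>0$. In a degenerate gas it equals
$(E_r/\pi)(\cos^2\delta-\delta\cot\delta)$, where $E_r$ is the recoil energy
and $\delta$ the phase shift at the Fermi surface. For this regime we also
derive the momentum-resolved rate to second order, which is beyond the
mean-field treatment of recoil. At $\delta=\pi/2$, recoil and Doppler effects
cancel at first order, and the mean rate is
$(\pi T/4)[1-0.009\,(E_r/T)^2+\dots]$.
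\end{abstract}
\maketitle

An impurity in a Fermi sea is among the simplest systems in which strong
interactions and Fermi statistics act together. Ultracold mixtures realize it
with adjustable coupling and a choice of mass ratios~\cite{Review}. They also
allow the coherence between two internal states of the impurity to be followed
in real time~\cite{Knap,Cetina15,Cetina16,LiCs}.

Cetina \emph{et al.}~\cite{Cetina15} measured the spin-echo decoherence rate of
$^{40}$K in $^6$Li. A Fermi liquid calculation~\cite{Christensen} described
their data up to moderate coupling, but fell far below them near resonance.
Schmidt \emph{et al.}~\cite{Schmidt} then found the rate at all couplings for
an infinitely heavy impurity. Their result, $\delta^2T/\pi$ at low temperature,
is bounded by $\pi T/4$ at the longest times (we set $\hbar=k_B=1$). The static
theory is also the basis for the analysis of recent Li-Cs
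experiments~\cite{LiCs}.

Real impurities move, and recoil changes their low-energy behavior
qualitatively~\cite{Nozieres,Rosch}. At finite temperature, this motion has
been treated with approximations such as ladder diagrams and truncated
variational states~\cite{Christensen,Liu}. The work closest to ours is the
mass-gap theory~\cite{Kain,Chen,Ramos}, which absorbs recoil into the fermion
dispersion. Reference~\cite{Ramos} showed that it gives the $T=0$ Ramsey signal
exactly to first order in the mass ratio, and left finite temperatures open. A
finite-temperature Hartree-Fock version was studied numerically in
Ref.~\cite{Gong}. To our knowledge, no finite-mass correction to the thermal
decoherence rate of a degenerate gas has been established at strong coupling.

In this Letter, we derive the first two such corrections. We prove a formula
for the first-order term that holds at any nonzero temperature, for both Ramsey
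and spin-echo sequences. We then use the low-energy theory of the degenerate
gas to obtain the second-order term. The two methods are independent and agree
where they overlap. Our results are exact expansion coefficients; we do not
address the convergence of the expansion.

We consider one impurity of mass $M$, position $\mathbf X$ and momentum
$\mathbf P$ in an ideal gas of fermions of mass $m$, with $r=m/M$. The gas has
chemical potential $\mu$, occupation $n(\epsilon)$ and density of states
$\rho(\epsilon)=mk/2\pi^2$, where $\epsilon=k^2/2m$. The impurity has a Maxwell
distribution at temperature $T_I$. One of its internal states is
noninteracting. The other couples to a closed-channel molecule $d$:
\begin{equation}
H=\sum_{\mathbf k}\epsilon_k c^\dagger_{\mathbf k}c_{\mathbf k}
+\frac{P^2}{2(M+m\,d^\dagger d)}+\nu\,d^\dagger d
+\lambda\,[d^\dagger\Psi(\mathbf X)+{\rm H.c.}].
\label{H}
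\end{equation}
Here $\Psi(\mathbf X)=V^{-1/2}\sum_{\mathbf k}\chi_k
e^{i\mathbf k\cdot\mathbf X}c_{\mathbf k}$, and the Gaussian cutoff $\chi_k$ is
removed at the end. Taking $\lambda,\nu\propto1+r$ keeps the scattering length
$a$ and the range parameter $R^*$ independent of $r$. The phase shift and the
static scattering matrix are
\begin{equation}
\kappa\equiv\cot\delta=-\frac1{ka}-kR^*,\qquad
\mathcal T=-\frac{1}{\pi\rho\,(\kappa-i)} .
\end{equation}

Let $U$ be the interaction-picture evolution operator, projected at both ends
onto the open channel, on which the pulses act. The contrast after a time
$\tau$ is $|S|$, with $S=\langle U(\tau,0)\rangle$ for a Ramsey sequence and
$S=\langle U(\tau,\tau/2)^\dagger U(\tau/2,0)\rangle$ for an echo. For $r=0$
the decay rate is~\cite{Schmidt}
\begin{equation}
\gamma_0=-\int_0^\infty\frac{d\omega}{2\pi}\ln|\varphi(\omega)|,\qquad
\varphi=1-n+n\,e^{2i\delta}.
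\label{g0}
\end{equation}

At finite mass, the impurity trajectory couples all fermion lines in the
expansion of $S$. To first order in $r$, however, the coupling of two different
lines is proportional to $\mathbf k_i\cdot\mathbf k_j$ and vanishes on angular
integration. Each line can then be averaged over the trajectory separately, and
the series sums to a Fredholm determinant. In terms of the scaled time
$\tau'=(1+r)\tau$, we define $\gamma_1$ as the limit of
$-\partial_r\ln|S|/\tau'$ for $\tau'\to\infty$, with the derivative taken at
$r=0$ and fixed $\tau'$. To first order, the decoherence rate is then
$\gamma_{\rm coh}=(1+r)\gamma_0+r\gamma_1$. For both sequences we find
\begin{equation}
\gamma_1=\int_0^\infty\frac{d\omega}{2\pi}\left\{
\frac{\eta\,(2T_I\mathcal Dn+w)}{\kappa^2+\eta^2}+\frac{w}{\kappa^2+1}
-\frac{\kappa}{\pi\rho}
\left[\frac1{\kappa^2+\eta^2}-\frac1{\kappa^2+1}\right]
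{\rm P}\!\!\int_0^\infty\! d\epsilon\,
\frac{\rho(\epsilon)w(\epsilon)}{\omega-\epsilon}\right\},
\label{g1}
\end{equation}
where $\eta=1-2n$, $w=3n+2\omega n'$ and $\mathcal Dn=\omega n''+\frac32n'$.

Equation~(\ref{g1}) is proved in the Supplemental Material (SM) for every $T>0$
and finite $a$, provided that $\kappa(\epsilon)\ne0$ for $0<\epsilon\le\mu$.
For the echo, isolated values of $\mu$ may have to be excluded. At a broad
resonance, the condition holds for all finite $a$. At a narrow resonance, it
holds for all $a>0$, and for $a<0$ as long as $\delta(\mu)<\pi/2$.

For $T\ll\epsilon_F$, the integrand is confined to $|\omega-\mu|\lesssim T$,
and from here on $\delta$ denotes the phase shift at the Fermi surface. In this
range $w\simeq2\epsilon_Fn'$ and $\mathcal Dn\simeq-\epsilon_F\eta n'/T$. The
leading part of the principal value is odd in $\omega-\mu$ and drops out. The
other terms are elementary integrals over $\eta$. With $E_r=k_F^2/2M$, they give
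\begin{equation}
\gamma_{\rm coh}=\frac{\delta^2T}{\pi}-\frac{E_r}{\pi}\sin^2\delta
+\frac{E_r}{\pi}\frac{T_I}{T}\,b,\qquad b=1-\delta\cot\delta .
\label{lowT}
\end{equation}
The second term is due to recoil: a fermion gives up energy in a collision,
which strengthens Pauli blocking. The third is due to the Doppler effect, which
smears the Fermi edge seen by the impurity. For $T_I=T$, their sum is negative
for $0<|\delta|<\pi/2$ and vanishes as $|\delta|\to\pi/2$.

At second order the lines no longer decouple. We therefore turn to the limit
$T/\epsilon_F\to0$ at fixed $E_r/T$, and calculate the Ramsey decay rate
$\gamma_p$ of an impurity with momentum $\mathbf p=M\mathbf v$. As in the
Nozi\`eres-De Dominicis theory~\cite{ND}, the short-time parts of the fermion
lines only determine $\delta$ and a real energy shift. The motion of the
impurity during a time $1/\epsilon_F$ changes $\delta$ by an amount that
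vanishes with $r$. Temperature enters through the long-time tail of a line of
duration $x$, which is proportional to $\pi T/\sinh\pi Tx$.

Now consider an auxiliary gas at $T=0$ in which the fermions of every direction
$\hat{\mathbf k}$ have the discrete energies $\mu+j\Delta$, with
$j\in\mathbb Z+\frac12$. Its lines have the same dependence on the impurity
trajectory and the tail $(\Delta/2)/\sin(\Delta x/2)$. The two series for $S$
thus coincide term by term at $\Delta=-2\pi iT$. At this point, the excited
states of the auxiliary gas give more strongly damped contributions than its
ground state. Order by order in $v$ and $1/M$, we obtain
\begin{equation}
\gamma_p=-{\rm Im}\,E_p(\Delta=-2\pi iT),
\label{cont}
\end{equation}
where $E_p$ is the interaction-induced shift of the ground-state energy at
total momentum $\mathbf p$. For a static impurity this is the relation between
finite-size energies and edge exponents found by Affleck and
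Ludwig~\cite{Affleck}.

Equation~(\ref{cont}) reduces the problem to nondegenerate perturbation theory,
which we carry out in the SM. With $u=k_Fv$, and counting $u^2$ as of order
$E_rT$, the result through second order is
\begin{equation}
\gamma_p=\frac{\delta^2T}{\pi}-\frac{E_r}{\pi}\sin^2\delta
+\frac{b\,u^2}{6\pi T}-\frac{g\,u^4}{1080\pi T^3}
+\frac{\mathcal W E_r^2}{18\pi T}.
\label{gp}
\end{equation}
Here $g=1+3b\,(1-\cot^2\delta)$, and $\mathcal W(\delta)$ is the convergent
series in Eq.~(\ref{W}). For $T_I=T$ we have $\langle u^2\rangle=6E_rT$ and
$\langle u^4\rangle=60E_r^2T^2$, so the mean rate is
\begin{equation}
\bar\gamma=\frac{T}{\pi}\left[\delta^2
+(\cos^2\delta-\delta\cot\delta)\frac{E_r}{T}
+\frac{\mathcal W-g}{18}\frac{E_r^2}{T^2}+\dots\right].
\label{mean}
\end{equation}
Its first-order term reproduces Eq.~(\ref{lowT}). The average $\bar\gamma$ is
the quantity that Ref.~\cite{Cetina15} approximated by half the mean
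quasiparticle scattering rate. At second order a thermal signal is a
superposition of exponentials, and the momentum can change between the halves
of an echo. The second-order terms are therefore best tested at a selected
momentum, as in the experiment of Ref.~\cite{Moving}.

For weak interactions, we can check Eq.~(\ref{mean}) against the golden rule,
$\bar\gamma=(\delta^2/\pi)\langle\omega/(e^{\omega/T}-1)\rangle$. Here
$\omega=q^2/2M+\mathbf v\cdot\mathbf q$ is the energy given to the impurity,
and $q^2/2M$ is uniformly distributed on $[0,4E_r]$. Expanding in $\omega$ gives
\begin{equation}
\bar\gamma=\frac{\delta^2T}{\pi}
\left[1-\frac23\frac{E_r}{T}+\frac{16}{45}\frac{E_r^2}{T^2}+\dots\right].
\end{equation}
This agrees with Eq.~(\ref{mean}), since $\mathcal W\to8\delta^2$ and
$g\to8\delta^2/5$. The Hartree-Fock dispersion of Ref.~\cite{Gong} multiplies
the density of states by $1-2n(1-n)E_r/T$. The bracket then becomes
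$\int_0^1dn\,[1-2n(1-n)E_r/T]^2$. This has the correct first-order term, but
gives $2/15$ in place of $16/45$.

For resonant scattering, $|\delta|=\pi/2$, we find $g=4$ and
$\mathcal W\approx3.6$, so that
\begin{equation}
\bar\gamma\approx\frac{\pi T}{4}
\left[1-0.009\,\frac{E_r^2}{T^2}+\dots\right].
\end{equation}
The static theory is thus far more accurate on resonance than at weak coupling.
For Li-Cs at $T=0.2\,\epsilon_F$~\cite{LiCs}, Eq.~(\ref{mean}) lowers the rate
by 13\% at weak coupling and by 0.05\% on resonance. These estimates omit
corrections in $T/\epsilon_F$, which at first order are contained in
Eq.~(\ref{g1}).

At a narrow resonance, $\delta$ can exceed $\pi/2$. The attractive branch then
governs the decay until a slower branch takes over at late
times~\cite{Schmidt}. Our proof of Eq.~(\ref{g1}) does not cover this range.
The low-energy derivation does apply to the attractive branch for all
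$\delta<\pi$, and shows that the temperature-independent term in
Eq.~(\ref{mean}) becomes positive. For the near-resonant Li-K data of
Ref.~\cite{Cetina15}, $\delta\approx2.25$ and this term is about
$0.1\,\epsilon_F$. Since $E_r\approx T$ in that experiment, the estimate is only
indicative. Such a term does not imply decoherence at zero temperature, because
the expansion requires $T\gg E_r$.

In conclusion, we have determined how the motion of a heavy impurity changes
its decoherence rate at strong coupling, to first order at any temperature and
to second order in the degenerate regime. Recoil and Doppler effects can be
separated by varying the impurity temperature or velocity. Their cancellation
on resonance provides a benchmark for approximate theories of the Fermi
polaron.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

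\section*{Expansion in the mass ratio}

We first show that $S$ has a Taylor expansion in $r$ at fixed time and cutoff.
Every Wick pairing of the fermions conserves momentum, so only the momentum
distribution of the impurity matters. Put
$\mathbf X=\sqrt r\,\boldsymbol\xi$ and $\mathbf P=\boldsymbol\Pi/\sqrt r$, and
choose an $r$-independent Gaussian state with $\langle\Pi_a^2\rangle=mT_I$. In
the interaction picture, $r$ enters through $\lambda$, $\nu$, the position
$\sqrt r(\boldsymbol\xi+\boldsymbol\Pi s/m)$ at time $s$, and the molecular
kinetic correction $-r\Pi^2/[2m(1+r)]$.

The Dyson term of order $j$ is a product of unitaries and $j$ vertices of norm
$\lambda\|\chi\|$. A derivative with respect to $\sqrt r$ inserts a polynomial
of degree at most two in $\boldsymbol\xi,\boldsymbol\Pi$. Commuting it onto the
Gaussian state produces polynomially many terms of the same type, with $\chi$
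multiplied by powers of $\mathbf k$. The $\ell$th derivative is thus bounded by
$j^{c_\ell}(C\tau)^j/j!$. Hence $S$ is smooth in $\sqrt r$, and it is even in
$\sqrt r$ by inversion symmetry.

The Ramsey contour is $[0,L]$. The echo contour is $[0,L]$ followed by
$[L,2L]$, the latter traversed backward. Let $\theta_C(s,s')=1$ if $s$ follows
$s'$ on the contour, and $0$ otherwise. A line joining $\Psi(s)$ and
$\Psi^\dagger(s')$ carries the factor
\begin{equation}
(n-\theta_C)\,e^{-i\epsilon x}\,
e^{i\mathbf k\cdot[\mathbf X(s)-\mathbf X(s')]},\qquad x=s-s'.
\end{equation}
The contour-ordered average over the impurity is
$\exp(-r\sum_{ij}\mathbf k_i\cdot\mathbf k_j\,d_{ij})$, where the $d_{ij}$ do
not depend on the momenta. At first order only $i=j$ survives the angular
integrals. Each line therefore acquires the free-particle factor
\begin{equation}
\exp[-ir\epsilon x(2\theta_C-1)-r\epsilon T_Ix^2].
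\end{equation}

To the same order, the molecular kinetic correction lowers $\nu$ by
$\frac32rT_I$. The time differences around a closed loop add up to zero, so we
may replace this shift by a factor $e^{-3irT_Ix/2}$ on each fermion line. The
terms containing $T_I$ then combine, because
$(-\epsilon x^2-\frac32ix)e^{-i\epsilon x}=\mathcal De^{-i\epsilon x}$. The
operator $\mathcal D=\frac m2\nabla_{\mathbf k}^2$ can be moved onto the
occupation by partial integration.

We now rescale all times by $1+r$, so that $L=\tau'$ for the Ramsey sequence
and $L=\tau'/2$ for the echo. This removes $r$ from $\lambda$, from $\nu$ and
from the recoil phase of lines with $\theta_C=1$. Lines with $\theta_C=0$
retain a factor $1+2ir\epsilon x$. Partial integration turns
$2i\epsilon x\rho n$ into $2(\rho\epsilon n)'=\rho w$.

Wick's theorem now gives a determinant. Within one segment, the vacuum part
$-\theta_C$ of the lines and the bare molecule line are Volterra kernels. They
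factor out with unit determinant and dress the molecule line. We denote the
dressed line, including $\lambda^2$, by $D$. It does not connect different
segments. Its Fourier transform is $i\mathcal T$ on the forward segment and the
complex conjugate on the backward one. Thus
\begin{equation}
S=\det[1-D(\mathcal N_0+r\mathcal N_1)]+O(r^2),\qquad
\mathcal N_1(s,s')=\int d\epsilon\,\rho\,e^{-i\epsilon x}
[T_I\mathcal Dn+(1-\theta_C)w].
\label{det}
\end{equation}
Here $\mathcal N_0(s,s')=N(x)\equiv\int d\epsilon\,\rho\,n\,e^{-i\epsilon x}$,
except that $n$ is replaced by $n-1$ when $s>L>s'$.

At finite cutoff $\Lambda$, one should read $\rho\chi^2$ for $\rho$ in the
static kernels, $\rho\mathcal D[\chi^2(n-\theta_C)]$ for $\rho\mathcal Dn$, and
$2(\rho\chi^2\epsilon n)'$ for $\rho w$. The extra term containing
$\theta_C\mathcal D\chi^2$ is retarded, and its Fourier transform is
$O(1/\Lambda)$. It drops out of Eq.~(\ref{G1}) below as $\Lambda\to\infty$.

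\section*{Long-time limit}

Set $K=D\mathcal N_0$ and $\mathcal M_L=(1-K)^{-1}D$. Equation~(\ref{det})
gives $-\partial_r\ln S={\rm Tr}\,\mathcal M_L\mathcal N_1$. We show that the
kernel of $\mathcal M_L$ is bounded uniformly for large $L$, and find its limit
away from the pulses.

Since $\rho\propto\sqrt\epsilon$ at threshold, $\mathcal N_0$ and
$\mathcal N_1$ are $O((1+|x|)^{-3/2})$. On the forward segment,
\begin{equation}
D(x)=\theta(x)\Big[\int d\epsilon\,\rho|\mathcal T|^2e^{-i\epsilon x}
+Ze^{iE_bx}\Big].
\end{equation}
For finite $a$ the integral obeys the same bound. The last term is present if
there is a bound state, with energy $-E_b$ and residue $Z$. For $s<L$,
\begin{equation}
K(s,s')=K_\infty(s-s')-\int_{-\infty}^0ds''\,D(s-s'')N(s''-s'),
\label{edge}
\end{equation}
where $K_\infty=D*N$ has the Fourier transform $1-\varphi$. In both terms, the
bound state only multiplies the spectral density of $N$ by
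$iZ/(\epsilon+E_b)$. Hence $K_\infty$ is integrable, and the second term, which
we call the edge term, is $O((1+s')^{-3/2})$ uniformly in $s$. The backward
segment has the same structure, with $\varphi^*$ in its diagonal block and with
its edge at $2L$.

The value of $\varphi$ lies on the chord from $1$ to $e^{2i\delta}$. It can
reach $(-\infty,0]$ only if $\kappa=0$ and $n\ge\frac12$, which our condition
excludes. Thus $\varphi$ has no zeros and zero winding number. By the theorems
of Wiener and Krein~\cite{Krein}, the equation $f-K_\infty*f=h$ then has a
unique bounded solution for each bounded $h$, both on the line and on either
half-line.

As $L\to\infty$, the equation $f=Kf$ has three kinds of local limit. None has a
nonzero bounded solution.

(i) Near $s=0$, we have $f=D*f_1$, where $f_1$ is the restriction of $N*f$ to
$s>0$. Hence $f_1=K_\infty*f_1$ on the half-line, and $f=0$. The integrations
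may be exchanged even with a bound state: cutting off the intermediate time at
$s_0$ leaves an error $O(s_0\cdot s_0^{-3/2})$. The same argument applies near
$s=2L$.

(ii) Far from the pulses, and without the edge term, $f$ solves the convolution
equation on the line. Hence $f=0$.

(iii) Near $s=L$, again without the edge term, the Ramsey problem is a
half-line equation, so $f=0$. The echo problem has a $2\times2$ block form. Its
diagonal blocks are invertible half-line operators. Its off-diagonal blocks are
Hankel operators with integrable kernels, and are therefore compact. The
operator is analytic in $\mu$ on the allowed interval, which extends to
$-\infty$. As $\mu\to-\infty$ it becomes triangular with unit diagonal. By the
analytic Fredholm theorem, it is invertible except possibly at isolated $\mu$.

Suppose now that $\|f_L\|_\infty=1$ and $\|(1-K)f_L\|_\infty\to0$ along a
sequence $L\to\infty$. Translates of $f_L$ have weak-$*$ convergent
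subsequences, along which the action of an integrable kernel converges
pointwise. By (i), $f_L\to0$ pointwise near the outer ends. The edge terms then
vanish uniformly, by dominated convergence. By (ii) and (iii), every other
local limit is also zero. Thus $(Kf_L)(s_L)\to0$ for any choice of points
$s_L$, which contradicts $\|f_L\|_\infty=1$. Since $K$ is compact at finite
$L$, the inverse $(1-K)^{-1}$ exists and is uniformly bounded for large $L$.
Because $D$ is a bounded function, so is $\mathcal M_L(s,s')$.

Next, take $f=\mathcal M_L(\cdot,s')$ with $s'$ far from the pulses. Its source
$D(\cdot,s')$ vanishes near the outer ends, so (i) again removes the edge
terms. Near $s'$, $f$ therefore tends to the unique bounded solution
$\mathcal M$ of $\mathcal M-K_\infty*\mathcal M=D$. As $\mathcal N_1$ is
integrable, dominated convergence gives
\begin{equation}
\frac1L{\rm Tr}\,\mathcal M_L\mathcal N_1\to
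\Gamma_1\equiv\int dx\,\mathcal M(x)\,\mathcal N_1(-x)
\end{equation}
for the Ramsey sequence. For the echo the limit is $\Gamma_1+\Gamma_1^*$, since
the off-diagonal blocks contribute $o(L)$ to the trace. In both cases
$\gamma_1={\rm Re}\,\Gamma_1$.

The part of $\mathcal N_1$ proportional to $\theta_C$ has the Fourier transform
$-iW$, with $W(\omega)=\int d\epsilon\,\rho w/(\omega-\epsilon+i0)$. This part
is retarded, as is $D$, so it contributes only through $\mathcal M-D$.
Therefore
\begin{equation}
\Gamma_1=\int_0^\infty\frac{d\omega}{2\pi}\left[
2\pi i\rho\,\frac{\mathcal T}{\varphi}\,(T_I\mathcal Dn+w)
+\Big(\frac{\mathcal T}{\varphi}-\mathcal T\Big)W\right].
\label{G1}
\end{equation}
Inserting $\mathcal T/\varphi=-1/[\pi\rho(\kappa-i\eta)]$ and taking the real
part yields Eq.~(\ref{g1}).

As a check, consider a Boltzmann gas with $T_I=T$. Two-body theory gives the
complex rate
$i\int d\epsilon\,\rho\,n\,(1+r)\mathcal T(\epsilon/(1+r))$. Its term of first
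order in $r$ is $i\int d\epsilon\,\rho\,\mathcal T(\frac52n+\epsilon n')$. This
equals the sum of the static rate and the low-density limit of Eq.~(\ref{G1}),
as required.

\section*{Second order in the degenerate gas}

The levels $j\Delta$ of the auxiliary gas are the modes $e^{2\pi ijy}$ of a ring
$0\le y<1$. In the frame of the impurity~\cite{LLP}, only the $s$ wave
scatters, acquiring the phase $e^{2i\delta}$ at $y=0$. Its levels become
$(j+\alpha)\Delta$, with $\alpha=-\delta/\pi$. After subtracting $p^2/2M$, the
Hamiltonian is
\begin{equation}
H_\alpha-\mathbf v\cdot\mathbf Q+Q^2/2M,
\end{equation}
where $H_\alpha$ is the static Hamiltonian and $\mathbf Q$ is the sum of
$k_F\hat{\mathbf k}$ over the fermions. At fixed fermion number and for
$|\alpha|<1$, the state $|0\rangle$ with all $j<0$ filled is the ground state
of $H_\alpha$, with a gap $(1-|\alpha|)\Delta$. Its energy is a real constant
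plus $\Delta\alpha^2/2$~\cite{Affleck}. Through Eq.~(\ref{cont}), this gives
$\delta^2T/\pi$.

Let $s_j$ and $p_{aj}$ annihilate $s$-wave and $p$-wave fermions, with
$a=1,2,3$. The part of $Q_a$ that involves the $s$ wave is $k_FR_a/\sqrt3$,
where
\begin{equation}
R_a=\sum_{jj'}\frac{\sin\pi\alpha}{\pi(j'-j+\alpha)}\,
p^\dagger_{aj}s_{j'}+{\rm H.c.}
\end{equation}
The coefficients are the overlaps of the ring modes, up to a constant phase.
The remainder of $Q_a$ is diagonal in $j$ and annihilates $|0\rangle$. Its
action on $R_a|0\rangle$ vanishes when summed over $a$, because
$\sum_a\hat k_a\hat k_a=1$ has no $d$-wave component. Hence
$Q^2|0\rangle=(k_F^2/3)\sum_aR_a^2|0\rangle$.

For each integer $N\ge1$ and each sign, $R_a$ creates $N$ particle-hole states
of energy $(N\pm\alpha)\Delta$ and weight $c/(N\pm\alpha)^2$, where
$c=\sin^2\delta/\pi^2$. The first-order shift is therefore
\begin{equation}
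\frac{\langle Q^2\rangle}{2M}=E_rc\sum_{N,\pm}\frac{N}{(N\pm\alpha)^2}
=2cE_r\ln\frac{\epsilon_F}{\Delta}+\text{real constant},
\end{equation}
with the sum cut off at energies of order $\epsilon_F$. At $\Delta=-2\pi iT$
the logarithm has the imaginary part $\pi/2$. This gives the term
$-E_r\sin^2\delta/\pi$ in Eq.~(\ref{gp}).

The remaining terms of the perturbation series are cutoff independent. They
have the form $u^{2i}E_r^l/\Delta^{2i+l-1}$ with real coefficients, and
contribute to $\gamma_p$ only for even $l$. Through second order we therefore
need the terms in $u^2$, $u^4$ and $E_r^2$.

The terms with $l=0$ describe uniform motion, a problem studied in one dimension
in Ref.~\cite{Wang}. Each line is multiplied by $\sin(ux)/ux$. This replaces
$n$ in Eq.~(\ref{g0}) by $n+u^2n''/6+u^4n''''/120+\dots$. Let
$Y=\partial_n\ln\varphi=-2/(\eta+i\kappa)$ and
$J_l=\int_{-1}^1d\eta\,\eta^l/(\eta^2+\kappa^2)$. For $|\delta|<\pi/2$ we have
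$J_2=2b$ and $J_4=\frac23-2\kappa^2b$. Changing variables to $\eta$ gives
\begin{equation}
{\rm Re}\!\int\! d\omega\,Yn''=-\frac{J_2}{T},\qquad
{\rm Re}\!\int\! d\omega\,Yn''''=\frac{2J_2-3J_4}{T^3},\qquad
{\rm Re}\!\int\! d\omega\,(Yn'')^2=\frac{J_2-2J_4}{T^3}.
\end{equation}
These integrals enter $-2\pi\gamma_p$ with the factors $u^2/6$, $u^4/120$ and
$-u^4/72$, which yields the velocity terms in Eq.~(\ref{gp}). They extend to
$|\delta|<\pi$ because the coefficients of the perturbation series are analytic
in $\alpha$ while the gap is open.

The term in $E_r^2$ is the second-order energy $-E_r^2\mathcal W/9\Delta$, where
\begin{equation}
\mathcal W=\sum_{f\ne0}
\frac{|\langle f|\sum_aR_a^2|0\rangle|^2}{(E_f-E_0)/\Delta}.
\end{equation}
Write the one-body matrix of $R_a$ in blocks: $A$ between empty levels, $A'$
between filled levels, and $B$ from filled to empty levels. On the $s$ and
$p_a$ modes this matrix squares to one, so $AB+BA'=0$. The one-pair amplitude
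in $R_a^2|0\rangle$ is then $AB-BA'=2AB$. For an $s$-wave particle at
$j=i+\frac12$ and an $s$-wave hole at $j=-l-\frac12$, it equals
\begin{equation}
2c\sum_{N\ge0}\frac{1}{(N-i-\alpha)(N+l+1-\alpha)}
=-2c\,\frac{\pi\cot\pi\alpha+\psi(i+1+\alpha)-\psi(l+1-\alpha)}{i+l+1},
\end{equation}
where $\psi$ is the digamma function. The $p$-wave amplitudes follow from
$\alpha\to-\alpha$, which only exchanges $i$ with $l$ and changes the sign. The
three $s$-wave amplitudes add coherently, while the three $p$-wave states are
orthogonal. The total multiplicity is thus $9+3=12$.

The two-pair part of $R_a^2|0\rangle$ has the squared norm
$2[({\rm Tr}\,B^\dagger B)^2-{\rm Tr}(B^\dagger BB^\dagger B)]$, and different
$a$ give orthogonal states. Inserting the energy denominators, we obtain
\begin{equation}
\mathcal W=\frac{\sin^4\delta}{\pi^4}\,(48\Sigma_1+6\Sigma_2-6\Sigma_3),
\label{W}
\end{equation}
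with
\begin{align}
\Sigma_1&=\sum_{i,l\ge0}
\frac{[\pi\cot\pi\alpha+\psi(i+1+\alpha)-\psi(l+1-\alpha)]^2}{(i+l+1)^3},\\
\Sigma_2&=\sum_{\sigma,\sigma'=\pm\alpha}\ \sum_{N,N'\ge1}
\frac{NN'}{(N+\sigma)^2(N'+\sigma')^2(N+N'+\sigma+\sigma')},\\
\Sigma_3&=\sum_{\sigma=1\pm\alpha}\ \sum_{i,j,k,l\ge0}
\frac{1}{(i+j+\sigma)(j+k+\sigma)(k+l+\sigma)(l+i+\sigma)(i+j+k+l+2\sigma)}.
\end{align}
All Latin indices in these sums are integers. For $\delta\to0$, the cotangent
dominates and $\Sigma_1\simeq\pi^2/6\alpha^2$, so $\mathcal W\to8\delta^2$.

At $|\alpha|=\frac12$, the current $p_a^\dagger(y)s(y)+{\rm H.c.}$ is
antiperiodic on the ring, and its Fourier components are free bosons. The
operator $R_a$ is linear in them. The connected correlation function of $R_a^2$
is therefore twice the square of that of $R_a$. Integrating over imaginary time
gives $8\Sigma_1+2\Sigma_2-2\Sigma_3=2\Sigma_2$, or $\Sigma_3=4\Sigma_1$.
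Furthermore,
\begin{equation}
\Sigma_2=32\sum_{i,l\ \rm odd}\frac{1}{il(i+l)}=28\,\zeta(3).
\end{equation}
Grouped by $N=i+l+1$, the terms of $\Sigma_1$ are $4$, $0.889$, $0.381$,
$0.211$, $0.134,\dots$, and they approach $\pi^2/3N^2$. This gives
$\Sigma_1\approx6.2$ and
$\mathcal W=[24\Sigma_1+168\,\zeta(3)]/\pi^4\approx3.6$.

\end{document}
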